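\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}

\title[Very ampleness and canonical singularities]{Effective very ampleness for canonical singularities requires a linear multiple of the canonical divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

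\begin{document}

\begin{abstract}
By theorems of Demailly and Siu, $2K_X+mL$ is very ample for every ample line bundle $L$ on a smooth projective $n$-fold $X$, once $m$ exceeds a bound depending only on $n$. For singular varieties, the known effective statements use a multiple of $K_X$ that grows with $n$. We show that this growth cannot be avoided. For Gorenstein canonical singularities, the least multiple that works lies between $\lfloor (n+1)/2\rfloor$ and $n+1$. In particular, the theorem of Demailly and Siu fails for Gorenstein canonical fivefolds, and it also fails for Gorenstein terminal sixfolds. The examples come from a ring of invariants of an extended Rees algebra.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$, and $L$ an ample line bundle on $X$. Fujita \cite{Fuj87} conjectured that $K_X+mL$ is globally generated for $m\geq n+1$ and very ample for $m\geq n+2$. For global generation, a quadratic bound is due to Angehrn and Siu \cite{AS95}, a linear one to Han \cite{Han26}, and a proof of the conjectured bound is given in \cite{OAI26}. For very ampleness, the basic general theorem uses a second copy of the canonical divisor. Demailly \cite{Dem93} proved that $2K_X+mL$ is very ample for $m\geq 12n^n$. The bound was improved in \cite{Siu96} and \cite{Dem96}, and the same multiple $2K_X$ suffices to generate jets of any order $k$, with $m$ depending only on $n$ and $k$.

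Minimal and canonical models are singular, so one wants such statements for terminal and canonical singularities. For global generation nothing is lost: Koll\'ar \cite[Thm.\ 5.8]{Kol97} extended the Angehrn--Siu bound to klt pairs. Very ampleness then follows by Castelnuovo--Mumford regularity, as in \cite{Kol93}. This step raises a globally generated adjoint bundle to a power of about $n$, so it produces $(n+1)K_X+mL$ in place of $2K_X+mL$. The loss is unnecessary in some cases. For instance, Fujita's very ampleness conjecture itself holds for Gorenstein toric varieties \cite{Pay06}.

\subsection{The multiple of the canonical divisor}
Let $r(n)$ be the least integer $r\geq 0$ with the following property: there is an $m_0$ such that $rK_X+mL$ is very ample for every projective $n$-fold $X$ with Gorenstein canonical singularities, every ample line bundle $L$ on $X$, and every $m\geq m_0$. (The analogous minimization for global generation in arbitrary characteristic is raised in \cite{Ros26}.) The results above leave two questions.
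\begin{enumerate}[label=(\arabic*), nosep]
\item Does the theorem of Demailly and Siu extend to these singularities, that is, is $r(n)\leq 2$?
\item If not, is $r(n)$ at least bounded independently of $n$?
\end{enumerate}
In this paper we answer both in the negative, and determine the order of growth of $r(n)$.

\begin{thm}[Theorem \ref{global_thm}] \label{main_thm_1}
Let $d\geq 1$, $N\geq 2$ and $n\geq 2d+1$ be integers. There are a projective $n$-fold $X$ with Gorenstein canonical singularities, an ample line bundle $L$ on $X$, and a point $x\in X$ with the following property. If $r,m\in\ZZ$ and $k\geq 1$, and $rK_X+mL$ generates $k$-jets at $x$, then
\begin{equation*}
 rN+m\geq (d+k)N-d.
\end{equation*}
Moreover, $K_X$ is ample, and $X$ is terminal if $n\geq 2d+2$.
\end{thm}

In particular, $rK_X+mL$ is not very ample when $r\leq d$ and $m<N-d$. Since $N$ is arbitrary, we obtain the lower bound in the next statement.

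\begin{cor}[Corollary \ref{growth}] \label{main_cor}
For all $n\geq 3$,
\begin{equation*}
 \left\lfloor \frac{n+1}{2}\right\rfloor\leq r(n)\leq n+1.
\end{equation*}
For Gorenstein terminal varieties of dimension $n\geq 4$, the corresponding number is at least $\lfloor n/2\rfloor$.
\end{cor}

\begin{rem}
(1) The upper bound is the known one. We recall its proof in Lemma \ref{upper_bound}. We do not determine the exact value of $r(n)$.

(2) Taking $d=2$, we see that no integer $m$ makes $2K_X+mL$ very ample for all Gorenstein canonical fivefolds, or for all Gorenstein terminal sixfolds. See Example \ref{example_d2}.

(3) The embedding dimension of $X$ at $x$ tends to infinity with $N$. So the examples do not decide whether $K_X+mL$ is very ample on smooth varieties for some $m$ depending only on $n$.
\end{rem}

\subsection{The pinched projective space}
The obstruction is carried by a non-normal subvariety $V\subseteq X$ whose normalization is $\PP^d$. To obtain it, collapse the Fermat hypersurface of degree $N$ in $\PP^d$ onto $\PP^{d-1}$, using the projection from a coordinate point. This projection is branched along the Fermat hypersurface of $\PP^{d-1}$, which we collapse in turn, and so on. After $d$ steps we reach a point $x$. The hyperplane bundle descends to an ample line bundle $\OO_V(1)$, but one of the generators of the maximal ideal of $x$ has degree $(d+1)N-d$.

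The main task is to embed $V$ in a variety with mild singularities whose canonical bundle has degree only $N$ on $V$, although $d$ identifications of degree $N$ have been made.

\begin{thm}[Theorem \ref{local_thm}] \label{main_thm_2}
Let $c\in\{1,2\}$. There are a projective birational morphism $f\colon U\to S$ of normal varieties of dimension $2d+c$, with $S$ affine, a point $o\in S$, and an $f$-ample line bundle $L$ on $U$ such that the following hold:
\begin{enumerate}[label=\emph{(\arabic*)}, nosep]
\item $f$ is an isomorphism over $S\smallsetminus\{o\}$, the reduced fiber over $o$ is $V$, and $L|_V\simeq\OO_V(1)$.
\item $\omega_U\simeq L^{\otimes N}$.
\item $U$ is canonical, and it is terminal if $c=2$.
\end{enumerate}
\end{thm}

Since $V$ is contracted by $f$, we can make $L$ ample on a compactification without changing its restriction to $V$. Theorem \ref{main_thm_1} follows in this way.

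\begin{proof}[Sketch of the proof of Theorem \ref{main_thm_2}]
The variety $V$ is a hypersurface of degree $N$ in a non-normal toric variety $\widetilde V$. We realize $\widetilde V$ as the exceptional locus of $\Proj R_{\geq 0}\to\Spec R_0$, where $R$ is a $\ZZ$-graded ring whose canonical module is free on a generator of degree $0$. Then $U$ is an open subset of a hypersurface of degree $N$ in $\Proj R_{\geq 0}$, and (2) is the adjunction formula.

The ring $R$ is a ring of invariants of the extended Rees algebra of $d$ divisors $a_i^N=b_i^N$, that is, of a product of $d$ hypersurfaces $s_it_i=a_i^N-b_i^N$ with an affine space. The $N$ branches of the $i$-th divisor give the $i$-th identification in $V$. The Rees variables $t_i$ give invariants of negative degree, and these contract $\widetilde V$; see Lemma \ref{exceptional_locus}. The singularities are read off from a logarithmic volume form; see Lemma \ref{sing_of_R}.
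\end{proof}

\begin{rem}
The idea of giving a very singular subvariety small degree, by placing it in a fiber of a morphism, goes back to Miranda's examples of small Seshadri constants \cite[Ex.\ 5.2.1]{Laz04}. The monoid defining $\widetilde V$ is obtained by passing to sublattices along faces, which is the usual way of producing seminormal monoids \cite[Ch.\ 2]{BG09}. The cyclic cover in Lemma \ref{globalization} is a global form of the index one cover.
\end{rem}

\section{Preliminaries}

\subsection{Singularities}
We work over $\CC$, and varieties are irreducible. We use the terminology of \cite{KM98}, and write $A_{Y,\Delta}(E)$ for the log discrepancy of a divisor $E$ over a pair $(Y,\Delta)$. Canonical singularities are Cohen--Macaulay \cite[Thm.\ 5.22]{KM98}, so a canonical variety is Gorenstein as soon as its canonical divisor is Cartier. We need the following standard facts.

\begin{lem} \label{facts}
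Let $Y$ be a normal quasi-projective variety.
\begin{enumerate}[label=\emph{(\arabic*)}, nosep]
\item Suppose $Y$ is canonical (resp.\ terminal), and $\Sigma$ is a general member of a base point free linear system. Then $\Sigma$ is normal and canonical (resp.\ terminal), and $A_{Y,\Sigma}(E)\geq 1$ for every exceptional divisor $E$ over $Y$.
\item Suppose $\pi\colon X\to Y$ is finite and surjective, $X$ is normal, $K_Y+\Delta$ is $\QQ$-Cartier, and $K_X=\pi^*(K_Y+\Delta)$. For every exceptional divisor $E'$ over $X$, the number $A_X(E')$ is a positive integral multiple of $A_{Y,\Delta}(E)$ for some exceptional divisor $E$ over $Y$.
\item There is a projective birational morphism $Y'\to Y$ such that $Y'$ is canonical and $K_{Y'}$ is relatively ample. It is an isomorphism over every open subset of $Y$ with canonical singularities.
\item Suppose $Y$ is canonical. There are finitely many exceptional divisors $E$ over $Y$ with $A_Y(E)=1$. For each of them there is a projective birational morphism $Y'\to Y$ from a normal variety, with $E$ as its only exceptional divisor, such that $-E$ is $\QQ$-Cartier and relatively ample.
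\end{enumerate}
\end{lem}

\begin{proof}
For (1) see \cite[Lem.\ 5.17]{KM98}, and for (2) the proof of \cite[Prop.\ 5.20]{KM98}. In (3), $Y'$ is the relative canonical model of a resolution, which exists by \cite[Thm.\ 1.2]{BCHM}. The finiteness in (4) is \cite[Prop.\ 2.36]{KM98}. To get $Y'$, extract $E$ by \cite[Cor.\ 1.4.3]{BCHM}, and pass to the relative ample model of $-E$.
\end{proof}

\subsection{Jets of adjoint bundles}

\begin{defn}
A line bundle $M$ on a variety $X$ \emph{generates $k$-jets} at a closed point $x$ if the map $H^0(X,M)\to M\otimes\OO_X/\mm_x^{k+1}$ is surjective.
\end{defn}

This property passes to closed subvarieties through $x$. A very ample line bundle generates $1$-jets at every point.

\begin{lem} \label{upper_bound}
Let $X$ be a projective Gorenstein canonical variety of dimension $n\geq 1$, and $L$ an ample line bundle. Let $k\geq 1$ and $m\geq (n+k)m_1$, where $m_1=\binom{n+1}{2}+2$. Then $(n+k)K_X+mL$ generates $k$-jets at every point. For $k=1$ it is very ample.
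\end{lem}

\begin{proof}
By \cite[Thm.\ 5.8]{Kol97}, $K_X+m'L$ is globally generated for all $m'>\binom{n+1}{2}$. So $H=K_X+m_1L$ is ample and globally generated. Put $m'=m-(n+k-1)m_1\geq m_1$, and
\begin{equation*}
 M_j=K_X+m'L+(n+j-1)H \qquad (j\geq 0).
\end{equation*}
Thus $M_k=(n+k)K_X+mL$. We show by induction that $M_j$ generates $j$-jets at each point $x$. The case $j=0$ is clear.

Let $j\geq 1$. By Kawamata--Viehweg vanishing, $H^i(X,M_j-iH)=0$ for $1\leq i\leq n$. Hence $H^i(X,\mm_x^j\otimes(M_j-iH))=0$ for all $i>0$, where for $i=1$ we use the induction hypothesis. By Mumford's regularity theorem \cite[Thm.\ 1.8.5]{Laz04}, $\mm_x^j\otimes M_j$ is globally generated. Since $M_j=M_{j-1}+H$ generates $(j-1)$-jets, it generates $j$-jets. Finally, the global generation of $\mm_x\otimes M_1$ for all $x$ gives the very ampleness of $M_1$.
\end{proof}

\subsection{Graded rings}
Let $R$ be a finitely generated normal $\ZZ$-graded domain with $R_{>0}\neq 0$. Write $C=\Spec R$ and $W=\Proj R_{\geq 0}$. The morphism $f\colon W\to\Spec R_0$ is projective. The variety $W$ is covered by the open sets $\Spec (R_h)_0$, with $h$ homogeneous of positive degree. Its closed points are the $\mathbb{G}_m$-orbits in $C$ on which $R_{>0}$ does not vanish identically.

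\begin{lem} \label{graded}
With this notation, the following hold:
\begin{enumerate}[label=\emph{(\arabic*)}, nosep]
\item If $g\in R_{-j}$ and $h\in R_j$ with $j>0$, then $f$ is an isomorphism over $\{gh\neq 0\}$.
\item Let $W'\subseteq W$ be the open set of points where some two homogeneous elements of consecutive positive degrees are nonzero. Then $\OO_W(1)$ is invertible on $W'$. If $C$ is canonical (resp.\ terminal), so is $W'$. If $\omega_C$ is freely generated by a form of degree $0$, then $\omega_{W'}\simeq\OO_{W'}$.
\end{enumerate}
\end{lem}

\begin{proof}
The preimage of $\{gh\neq 0\}$ is $\Spec (R_{gh})_0=\Spec (R_0)_{gh}$, which gives (1). Near a point of $W'$ there is a homogeneous unit $\lambda$ of degree $1$, so $R_h=(R_h)_0[\lambda^{\pm 1}]$ for a suitable $h$. Thus $\OO_W(1)$ is invertible there, and the preimage of $W'$ in $C$ is a $\mathbb{G}_m$-torsor over $W'$. Contracting a generator of $\omega_C$ of degree $0$ with the Euler vector field gives a generator of $\omega_{W'}$.
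\end{proof}

\section{Main theorems}

Throughout this section we fix integers $d\geq 1$, $N\geq 2$ and $c\in\{1,2\}$.

\subsection{The pinched projective space}

\begin{defn} \label{def_V}
A monomial $z_0^{e_0}\cdots z_d^{e_d}$ is \emph{admissible} if it is a power of $z_0$, or if $N$ divides $e_i$ for the largest $i$ with $e_i>0$. Products of admissible monomials are admissible, so their span $A^{\mathrm{ad}}$ is a ring. Put $\deg z_i=1$, $\deg w=N$, and $F=z_0^N+\cdots+z_d^N$. Define graded rings
\begin{equation*}
 \widetilde A=A^{\mathrm{ad}}+w\,\CC[z_0,\ldots,z_d,w],\qquad A=A^{\mathrm{ad}}+F\,\CC[z_0,\ldots,z_d].
\end{equation*}
The substitution $w\mapsto F$ maps $\widetilde A$ onto $A$. We set $V=\Proj A\subseteq\widetilde V=\Proj\widetilde A$.
\end{defn}

Both rings contain all the $z_i^N$. Hence $\CC[z,w]$ is finite over $\widetilde A$, and $\CC[z]$ is finite over $A$. It follows that both rings are finitely generated, that there is a finite surjection $\nu\colon\PP^d\to V$, and that $V$ is set-theoretically the zero locus of $w-F$ in $\widetilde V$.

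\begin{lem} \label{jets_on_V}
The following hold:
\begin{enumerate}[label=\emph{(\arabic*)}, nosep]
\item At every point of $V$, some element of $A_N$ and some element of $A_{N+1}$ are nonzero. Thus $\OO_V(1)$ is invertible, and $\nu^*\OO_V(1)\simeq\OO_{\PP^d}(1)$.
\item There is a point $x\in V$ such that, if $k\geq 1$ and $\OO_V(j)$ generates $k$-jets at $x$, then $j\geq (d+k)N-d$.
\end{enumerate}
\end{lem}

\begin{proof}
(1). Consider a point of $\PP^d$. If $F\neq 0$ there, use $F$ and $z_iF$, where $z_i\neq 0$. If $F=0$, then at least two coordinates $z_i,z_l$ are nonzero, with $i<l$. In this case use $z_l^N$ and $z_iz_l^N$.

(2). Work in the chart $z_0=1$, whose coordinate ring is a subring $A'\subseteq\CC[z_1,\ldots,z_d]$. Put
\begin{equation*}
 g_1=z_1^N+1,\qquad g_i=z_i^N\quad (2\leq i\leq d),\qquad I=(g_1,\ldots,g_d)\subseteq\CC[z_1,\ldots,z_d].
\end{equation*}
Then $F=g_1+\cdots+g_d\in I$. An admissible monomial is either divisible by some $g_i$ with $i\geq 2$, or is a power of $z_1^N$. Therefore $A'\subseteq\CC+I$, and $\mm=A'\cap I$ is a maximal ideal of $A'$. Let $x$ be the corresponding point.

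Let $\zeta=(z_1\cdots z_d)^{N-1}$. Since $k\geq 1$, we have $F^k\zeta\in A'$. A global section of $\OO_V(j)$ pulls back to a form of degree $j$ on $\PP^d$. So if $\OO_V(j)$ generates $k$-jets at $x$, there is a polynomial $h$ with
\begin{equation*}
 \deg h\leq j,\qquad h-F^k\zeta\in\mm^{k+1}\subseteq I^{k+1}.
\end{equation*}
The ring $\CC[z_1,\ldots,z_d]$ is free over $\CC[g_1,\ldots,g_d]$, with basis the monomials whose exponents are all less than $N$. Let $h_\zeta(g_1,\ldots,g_d)$ be the coefficient of $\zeta$ in $h$. Then
\begin{equation*}
 h_\zeta\equiv (g_1+\cdots+g_d)^k \mod (g_1,\ldots,g_d)^{k+1},
\end{equation*}
so $h_\zeta$ has degree at least $k$ in the $g_i$. The product $h_\zeta\zeta$ is the sum of those terms of $h$ whose exponents are all congruent to $-1$ modulo $N$. Hence $j\geq\deg h\geq kN+d(N-1)$.
\end{proof}

\subsection{Invariants of an extended Rees algebra}
Let
\begin{equation*}
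 B=\CC[s_0,p_1,\ldots,p_c]\otimes\bigotimes_{i=1}^d\CC[a_i,b_i,s_i,t_i]\big/\left(s_it_i-a_i^N+b_i^N\right).
\end{equation*}
The $i$-th factor is the extended Rees algebra of the ideal $(a_i^N-b_i^N)\subseteq\CC[a_i,b_i]$. It defines a threefold hypersurface which is singular only at the origin. Thus $B$ is a normal domain. It is contained in the coordinate ring of the torus $\mathbb{T}$ with the $3d+c+1$ coordinates $s_0$, $p_j$, $a_i$, $b_i$, $s_i$.

Put $q=(d+1)N^2$, and consider the following characters of $\mathbb{T}$, where $1\leq i\leq d$:
\begin{equation*}
 z_0=s_0,\qquad z_i=s_i\,\frac{b_i}{a_i}\,(a_1\cdots a_{i-1})^{iN},\qquad u_i=\left(\frac{b_i}{a_i}\right)^{N},\qquad w=(a_1\cdots a_d)^q.
\end{equation*}
We also set
\begin{align*}
 &P_1=p_1s_0\prod_{i=1}^d a_ib_i &&\text{if } c=1,\\
 &P_1=p_1s_0\prod_{i=1}^d a_i,\qquad P_2=p_2\prod_{i=1}^d b_i &&\text{if } c=2,
\end{align*}
and $P=\prod_j P_j$. The $2d+c+2$ characters $z_0,\ldots,z_d,u_1,\ldots,u_d,w,P_1,\ldots,P_c$ are multiplicatively independent. Let $M$ be the lattice they generate, and $G\subseteq\mathbb{T}$ their common kernel. A character is trivial on $G$ if and only if it lies in $M$. Since
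\begin{equation*}
 t_i=\frac{a_i^N}{s_i}(1-u_i),
\end{equation*}
each $t_i$ is an eigenvector for $G$. So $G$ acts on $B$.

\begin{defn}
Let $R=B^G$ and $C=\Spec R$. As $G$ is diagonalizable, $R$ is a finitely generated normal domain.
\end{defn}

By a \emph{monomial of $B$} we mean a product of the generators $s_0,p_j,a_i,b_i,s_i,t_i$. For such a product $\mu$, let $\chi_\mu$ be the character obtained by replacing each $t_i$ with $a_i^N/s_i$. Then $\mu=\chi_\mu\prod_i(1-u_i)^{\tau_i}$, where $\tau_i$ is the exponent of $t_i$. The ring $R$ is spanned by the invariant monomials, which are those with $\chi_\mu\in M$.

Consequently $R$ is graded by $M/\langle u_1,\ldots,u_d\rangle$. In particular, the torus that rescales $z_0,\ldots,z_d,w$ acts on $R$. We give $R$ the $\ZZ$-grading determined by
\begin{equation*}
 \deg z_i=1,\qquad \deg w=N,\qquad \deg u_i=\deg P_j=0.
\end{equation*}

\begin{lem} \label{sing_of_R}
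The variety $C$ has dimension $2d+c+2$, and $\omega_C$ is freely generated by a form of degree $0$. Moreover, $C$ is canonical, and it is terminal if $c=2$.
\end{lem}

\begin{proof}
We first describe $\{P\neq 0\}$. Let $\Lambda$ be the Laurent polynomial ring in $s_0,p_j,a_i,b_i$. For $1\leq i\leq d$ put $T_i=(1-u_i)/z_i$. The invariant functions $z_i$ and $T_i$ differ from $s_i$ and $t_i$ by units of $\Lambda$, so
\begin{equation*}
 B[1/P]=\Lambda[z_1,T_1,\ldots,z_d,T_d]\big/(z_iT_i-1+u_i)_{1\leq i\leq d}.
\end{equation*}
The ring $\Lambda^G$ is the Laurent polynomial ring in $z_0,u_i,w,P_j$. Taking invariants, we get
\begin{equation*}
 R[1/P]=\CC\left[z_0^{\pm1},w^{\pm1},P_j^{\pm1},z_i,T_i,(1-z_iT_i)^{-1}\right].
\end{equation*}
So $\{P\neq 0\}$ is smooth, and the function field of $C$ is $\CC(M)$. This gives the dimension.

Let $\Omega_0$ be the wedge product of the forms $d\log\chi$ over a basis of $M$, and let $\Omega=P\,\Omega_0$. This form has degree $0$. Since $d\log z_i\wedge d\log u_i=-u_i^{-1}dz_i\wedge dT_i$, it generates the canonical sheaf on $\{P\neq 0\}$.

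Let $\mathfrak{p}\subseteq R$ be a prime of height one containing $P$. In $B$, the element $P$ is the product of the distinct prime elements $y\in\{s_0,p_j,a_i,b_i\}$. Hence $PR=PB\cap R=\bigcap_y(yB\cap R)$, and $\mathfrak{p}=yB\cap R$ for one of them. Thus $R_{\mathfrak{p}}$ is the valuation ring of the restriction of $\ord_y$ to $\CC(M)$. This restriction is the monomial valuation given by the exponent of $y$, and it takes the value $1$ on $P$. Choose a basis of $M$ consisting of $P$ and characters $\chi_1,\chi_2,\ldots$ of value $0$. Then
\begin{equation*}
 \Omega=\pm\, dP\wedge d\log\chi_1\wedge d\log\chi_2\wedge\cdots
\end{equation*}
has neither a zero nor a pole along $\mathfrak{p}$. So $\Omega$ freely generates $\omega_C$.

The logarithmic form $\Omega_0$ has at most a simple pole along any divisor $E$ over $C$. Therefore
\begin{equation} \label{discrepancy}
 A_C(E)=1+\ord_E(\Omega)\geq\ord_E(P).
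\end{equation}
As the singular locus of $C$ lies in $\{P=0\}$, this shows that $C$ is canonical.

Let $c=2$. By \eqref{discrepancy}, to prove that $C$ is terminal it suffices to show that its singular locus lies in $\{P_1=P_2=0\}$. The affine open sets $\{P_1\neq 0\}$ and $\{P_2\neq 0\}$ of $\Spec B$ are smooth. So it is enough to check that $G$ acts on them with trivial stabilizers. Suppose $g\in G$ fixes a point $\xi$, and write $g(y)$ for the value of a character $y$ at $g$. Note that $g(s_0)=1$.

If $P_1(\xi)\neq 0$, then $g(a_i)=1$ for all $i$. The invariance of $z_i$ gives $g(s_i)=g(b_i)^{-1}$. By the equation of $B$, one of $b_i,s_i$ is nonzero at $\xi$. Thus $g(b_i)=g(s_i)=1$.

If $P_2(\xi)\neq 0$, then $g(b_i)=1$ for all $i$. The invariance of $u_i$ gives $g(a_i)^N=1$, and then the invariance of $z_i$ gives $g(s_i)=g(a_i)$. One of $a_i,s_i$ is nonzero at $\xi$. Thus $g(a_i)=g(s_i)=1$.

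In both cases the invariance of $P_1$ and $P_2$ gives $g(p_1)=g(p_2)=1$. So $g=1$.
\end{proof}

\subsection{The exceptional locus}
Consider the quotient
\begin{equation*}
 \overline B=B/(p_j,\,t_i,\,a_i-b_i)=\CC[s_0,\ldots,s_d,a_1,\ldots,a_d],
\end{equation*}
and let $\phi\colon R\to\overline B$ be the induced map. Setting $b_i=a_i$ in the formulas for $z_0,\ldots,z_d,w$ gives algebraically independent monomials of $\overline B$. We denote them by the same letters. In this way $\widetilde A$ becomes a subring of $\overline B$.

\begin{lem} \label{image}
The map $\phi$ is a surjection of graded rings $R\to\widetilde A$. The zero locus of $\ker\phi$ in $C$ is the common zero locus of the invariant monomials that involve some $p_j$ or some $t_i$.
\end{lem}

\begin{proof}
Invariant monomials involving some $p_j$ or $t_i$ map to $0$. The remaining ones are the characters
\begin{equation*}
 z_0^{e_0}\cdots z_d^{e_d}\,w^{j}\,u_1^{n_1}\cdots u_d^{n_d}
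\end{equation*}
in which all the coordinates of $\mathbb{T}$ have nonnegative exponents. Such a character maps to $z^ew^j$. The conditions are that $e_0,\ldots,e_d\geq 0$ and
\begin{equation*}
 0\leq e_i+Nn_i\leq qj+\sum_{l>i}lNe_l\qquad (1\leq i\leq d).
\end{equation*}
For $i=d$ this forces $j\geq 0$. If the right hand side is positive, it is at least $N$, and a suitable $n_i$ exists. If it is zero, then $n_i$ exists if and only if $N$ divides $e_i$. So $z^ew^j$ occurs exactly when $j>0$, or $j=0$ and $z^e$ is admissible. This proves the first claim.

Let $J\subseteq B$ be the ideal generated by all $p_j$ and $t_i$. The ideal $J\cap R$ is spanned by the monomials in the second claim. Its zero locus is the image of $\Spec B/J$ in $C$. The irreducible components of $\Spec B/J$ are given by $b_i=\epsilon_ia_i$, with $\epsilon_i^N=1$. If $\epsilon^N=1$, then $G$ contains the element that multiplies $b_i$ by $\epsilon$, multiplies $s_i$ and $p_c$ by $\epsilon^{-1}$, and fixes the other coordinates of $\mathbb{T}$. So $G$ permutes the components transitively, and $\Spec B/J$ has the same image as $\Spec\overline B$. This proves the second claim.
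\end{proof}

The next lemma is the reason for the increasing exponents $iN$ in the definition of the $z_i$.

\begin{lem} \label{exceptional_locus}
The elements of $R$ of negative degree have the same zero locus in $C$ as $\ker\phi$.
\end{lem}

\begin{proof}
Since $\widetilde A$ has no elements of negative degree, $R_{<0}\subseteq\ker\phi$. Conversely, let $\xi\in\Spec B$ be a closed point at which $R_{<0}$ vanishes. By Lemma \ref{image} and the surjectivity of $\Spec B\to C$, we must show that every invariant monomial involving some $p_j$ or $t_i$ vanishes at $\xi$.

For a monomial $\mu$ of $B$ and $1\leq i\leq d$, let $\sigma_i(\mu)$ be the total degree of $\chi_\mu$ in $a_i,b_i$, and let $e_i(\mu)$ be its degree in $s_i$. So the pair $(\sigma_i,e_i)$ equals $(1,0)$ on $a_i$ and $b_i$, equals $(0,1)$ on $s_i$, and equals $(N,-1)$ on $t_i$. In particular $\sigma_i(\mu)\geq 0$. All the generators of $M$ satisfy the $d-1$ independent equations
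\begin{equation} \label{invariance}
 \sigma_{i-1}-\sigma_i=iNe_i\qquad (2\leq i\leq d),
\end{equation}
and $M$ has corank $d-1$ in the character lattice of $\mathbb{T}$. Hence $\mu$ has an invariant power if and only if it satisfies \eqref{invariance}. In this case $\mu$ has a well defined rational degree. If $\mu$ involves none of the $p_j$, and $e_0$ is its degree in $s_0$, then
\begin{equation} \label{degree}
 \deg\mu=e_0+\sum_{i=1}^d e_i(\mu)+\frac{N}{q}\sigma_d(\mu).
\end{equation}

The monomial $P_j/p_j$ satisfies \eqref{invariance}, and it has positive degree by \eqref{degree}. So a power of $p_j$ is an invariant of negative degree. Therefore $p_j(\xi)=0$.

Now suppose that $\mu$ is an invariant monomial involving $t_i$, and that $\mu(\xi)\neq 0$. We will find an invariant of negative degree that is nonzero at $\xi$.

We claim that if $h\geq 2$ and $\sigma_h(\mu)>0$, then $a_h$ or $b_h$ is nonzero at $\xi$. Suppose both vanish. Then $\mu$ involves neither of them, so it involves $t_h$, with some exponent $\tau>0$. The equation $s_ht_h=a_h^N-b_h^N$ gives $s_h(\xi)=0$, so $\mu$ does not involve $s_h$. By \eqref{invariance}, $\sigma_{h-1}(\mu)=N\tau-hN\tau<0$. This is impossible, and the claim follows.

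We have $\sigma_i(\mu)>0$. Let $l\geq i$ be maximal such that $\sigma_i(\mu),\ldots,\sigma_l(\mu)$ are all positive. For $\max(i,2)\leq h\leq l$, choose $\gamma_h\in\{a_h,b_h\}$ that is nonzero at $\xi$. Put
\begin{equation*}
 \mu'=t_i\,\gamma_i^{(i-1)N}\,(\gamma_{i+1}\cdots\gamma_l)^{iN},
\end{equation*}
where the second factor is omitted if $i=1$. Then $\mu'(\xi)\neq 0$. We have $\sigma_h(\mu')=iN$ for $i\leq h\leq l$, and $e_i(\mu')=-1$. All the other $\sigma_h(\mu')$ and $e_h(\mu')$ are zero.

If $l=d$, then $\mu'$ satisfies \eqref{invariance}, and
\begin{equation*}
 \deg\mu'=-1+\frac{iN^2}{q}=-1+\frac{i}{d+1}<0.
\end{equation*}
If $l<d$, then $\sigma_{l+1}(\mu)=0$, so $e_{l+1}(\mu)>0$ by \eqref{invariance}. Thus $\mu$ involves $s_{l+1}$, and $s_{l+1}(\xi)\neq 0$. The monomial $(\mu')^{l+1}s_{l+1}^{\,i}$ satisfies \eqref{invariance}, and its degree is $i-(l+1)<0$.

In either case, a power of the monomial we found is an element of $R_{<0}$ that is nonzero at $\xi$. This is a contradiction.
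\end{proof}

\begin{thm} \label{local_thm}
There are a projective birational morphism $f\colon U\to S$ of normal varieties of dimension $2d+c$, with $S$ affine, a point $o\in S$, and an $f$-ample line bundle $L$ on $U$ such that the following hold:
\begin{enumerate}[label=\emph{(\arabic*)}, nosep]
\item $f$ is an isomorphism over $S\smallsetminus\{o\}$, the reduced fiber over $o$ is $V$, and $L|_V\simeq\OO_V(1)$.
\item $\omega_U\simeq L^{\otimes N}$.
\item $U$ is canonical, and it is terminal if $c=2$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $f\colon W=\Proj R_{\geq 0}\to\Spec R_0$. By Lemma \ref{image}, $\widetilde V$ is a closed subvariety of $W$, and $f$ maps it to a point $o$. Consider a point of $W\smallsetminus\widetilde V$. By Lemma \ref{exceptional_locus}, there are $j>0$, $g\in R_{-j}$ and $h\in R_j$ that are nonzero on the corresponding orbit. The function $gh$ vanishes at $o$. By Lemma \ref{graded}(1), it follows that $f^{-1}(o)=\widetilde V$ as a set, and that $f$ is an open immersion on $W\smallsetminus\widetilde V$.

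Put $y_0=z_0^N$, and
\begin{equation*}
 y_i=z_i^N/u_i=s_i^N(a_1\cdots a_{i-1})^{iN^2}\qquad (1\leq i\leq d).
\end{equation*}
The elements $y_0,\ldots,y_d,w$ lie in $R_N$, and $\phi(y_i)=z_i^N$. Let $W'$ be as in Lemma \ref{graded}(2), and let $W^\circ\subseteq W'$ be the complement of the common zero locus of these elements. By Lemma \ref{jets_on_V}(1), $V\subseteq W^\circ$. By Lemmas \ref{graded} and \ref{sing_of_R}, $L=\OO_W(1)$ is invertible on $W^\circ$ and $\omega_{W^\circ}$ is trivial. Moreover, $W^\circ$ is canonical, and it is terminal if $c=2$.

The sections $y_0,\ldots,y_d,w$ span a base point free linear system on $W^\circ$. The torus that rescales $z_0,\ldots,z_d,w$ preserves $W^\circ$, and it acts transitively on the members whose coefficients are all nonzero. So Lemma \ref{facts}(1) applies to the particular member
\begin{equation*}
 Z=\{w=y_0+\cdots+y_d\}\subseteq W^\circ.
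\end{equation*}
Thus $Z$ is normal of pure dimension $2d+c$, and has the singularities required in (3). By adjunction, $\omega_Z\simeq L^{\otimes N}|_Z$.

Let $Z_1$ be the connected component of $Z$ that contains $V$, and let $\overline Z_1$ be its closure in $W$. Since $V$ is the zero locus of $w-F$ in $\widetilde V$, we have $\overline Z_1\cap f^{-1}(o)=V$ as sets. Hence $f(\overline Z_1\smallsetminus Z_1)$ is a closed set that does not contain $o$. Choose an affine neighborhood $S_1$ of $o$ in $f(\overline Z_1)$ that is disjoint from it, and put $U=\overline Z_1\cap f^{-1}(S_1)\subseteq Z_1$. Then $U\to S_1$ is projective, it is an isomorphism outside $V$, and $L$ is relatively ample. Take $S$ to be the normalization of $S_1$. It has a single point over $o$, because $V$ is connected.
\end{proof}

\subsection{Projective models}
The singular locus of $U$ need not be proper, so we cannot simply resolve the boundary of a compactification. We compactify with canonical singularities, and then use a cyclic cover to make the canonical divisor Cartier.

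\begin{lem} \label{globalization}
Let $f\colon U\to S$ and $L$ be as in Theorem \ref{local_thm}. There are a projective Gorenstein canonical variety $X$ of the same dimension, an ample line bundle $L_X$ on $X$, and a closed embedding $V\subseteq X$ such that
\begin{equation*}
 L_X|_V\simeq\OO_V(1),\qquad \omega_X|_V\simeq\OO_V(N).
\end{equation*}
Moreover, $K_X$ is ample, and $X$ is terminal if $U$ is.
\end{lem}

\begin{proof}
Choose a Cartier divisor $D$ on $U$ with $\OO_U(D)\simeq L$, and a rational top form $\eta$ with $\operatorname{div}(\eta)=ND$. We identify $U\smallsetminus V$ with $S\smallsetminus\{o\}$.

\emph{Step 1. There is a normal projective variety $T_1$, containing $S$ as an open set, such that $D|_{S\smallsetminus\{o\}}$ extends to a Cartier divisor $\overline D$ on $T_1\smallsetminus\{o\}$.}

Start with any projective compactification $T_0$ of $S$. Write $D$ as a difference of two effective Cartier divisors, and blow up the product of the ideals of their closures in $T_0\smallsetminus\{o\}$. This does not change $S\smallsetminus\{o\}$. Gluing $S$ back in, we get a proper birational morphism to $T_0$ that is an isomorphism over $S$. Such a morphism is dominated by a blow-up of $T_0$ with center disjoint from $S$; see \cite[\texttt{081T}]{Stacks}. Let $T_1$ be the normalization of this blow-up. We write $\overline D$ also for the pullback of $\overline D$ to higher models.

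\emph{Step 2. There is a projective birational morphism $T\to T_1$, which is an isomorphism over $S$, such that $T\smallsetminus\{o\}$ is canonical, and is terminal if $U$ is.}

Apply Lemma \ref{facts}(3) to $T_1\smallsetminus\{o\}$, and glue $S$ back in. Call the result $T$. The divisor
\begin{equation*}
 E=\operatorname{div}(\eta)-N\overline D
\end{equation*}
on $T\smallsetminus\{o\}$ is supported on $T\smallsetminus S$. So it is a $\QQ$-Cartier divisor on all of $T$. It is ample over $T_1$, hence $T$ is projective.

If $U$ is terminal, then every exceptional divisor of log discrepancy $1$ over $T\smallsetminus\{o\}$ has its center in $T\smallsetminus S$. We extract these divisors one at a time, using Lemma \ref{facts}(4). Each extraction is crepant, is an isomorphism over $S$, and has a relatively ample divisor supported outside $S$. So projectivity is preserved, and after finitely many steps $T\smallsetminus\{o\}$ is terminal. We define $E$ on the final model by the same formula.

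\emph{Step 3. The cyclic cover.}

Glue $U$ and $T\smallsetminus\{o\}$ along $S\smallsetminus\{o\}$. This gives a variety $Y$ with a proper morphism $g\colon Y\to T$. The divisors $D$ and $\overline D$ glue to a $g$-ample Cartier divisor $D_Y$. Thus $Y$ is projective. It is canonical, and it is terminal if $U$ is. We have $K_Y=ND_Y+E$.

Fix $\rho\geq 2$ such that $\rho E$ is Cartier. Let $H$ be a sufficiently ample Cartier divisor on $T$, and put $Q=E+g^*H$. Let $\Sigma\in|\rho Q|$ be the pullback of a general member of the very ample system $|\rho(E+H)|$ on $T$. It is reduced, nonempty, and disjoint from $V$. Form the cyclic cover branched along $\Sigma$:
\begin{equation*}
 \pi\colon X=\Spec_Y\bigoplus_{i=0}^{\rho-1}\OO_Y(-iQ)\longrightarrow Y.
\end{equation*}
The summands are reflexive and $\Sigma$ is reduced, so $X$ is normal. It is irreducible because $\pi$ is totally ramified over $\Sigma$. Over the smooth locus of $Y$ we have $\omega_X\simeq\pi^*\OO_Y(K_Y+(\rho-1)Q)$. The divisor
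\begin{equation*}
 K_Y+(\rho-1)Q=ND_Y+g^*\left(\rho E+(\rho-1)H\right)
\end{equation*}
is Cartier, so this isomorphism holds on all of $X$. Thus $K_X$ is Cartier, and it is ample by the choice of $H$.

We also have $K_X=\pi^*(K_Y+\Delta)$, where $\Delta=(1-1/\rho)\Sigma$, and
\begin{equation*}
 A_{Y,\Delta}=\frac1\rho A_Y+\left(1-\frac1\rho\right)A_{Y,\Sigma}.
\end{equation*}
By Lemma \ref{facts}(1) and (2), $X$ is canonical, and it is terminal if $Y$ is.

Let $L_X=\pi^*\OO_Y(D_Y+g^*H)$, which is ample. Near $V$, the cover $\pi$ is the pullback of an \'etale cover of a neighborhood of $o$ in $T$. Hence $\pi^{-1}(V)$ is a disjoint union of $\rho$ copies of $V$. Line bundles pulled back from $T$ are trivial on each copy. So any one of the copies has the required properties.
\end{proof}

\begin{thm} \label{global_thm}
Let $n\geq 2d+1$. There are a projective $n$-fold $X$ with Gorenstein canonical singularities, an ample line bundle $L$ on $X$, and a point $x\in X$ with the following property. If $r,m\in\ZZ$ and $k\geq 1$, and $rK_X+mL$ generates $k$-jets at $x$, then
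\begin{equation*}
 rN+m\geq (d+k)N-d.
\end{equation*}
Moreover, $K_X$ is ample, and $X$ is terminal if $n\geq 2d+2$.
\end{thm}

\begin{proof}
Take $c=1$ if $n=2d+1$, and $c=2$ otherwise. Apply Theorem \ref{local_thm} and Lemma \ref{globalization}, and take the product with $n-2d-c$ polarized smooth curves of genus $2$. We get $(X,L)$ with the stated singularities and with $K_X$ ample. It contains a copy of $V$ on which $rK_X+mL$ restricts to $\OO_V(rN+m)$. Let $x\in V$ be the point of Lemma \ref{jets_on_V}(2). If $rK_X+mL$ generates $k$-jets at $x$, then so does $\OO_V(rN+m)$, and that lemma gives the inequality.
\end{proof}

The theorem treats all jet orders at once. Let $r(n,k)$ be defined in the same way as $r(n)$, with very ampleness replaced by the generation of $k$-jets at every point.

\begin{cor} \label{growth}
For $n\geq 3$ and $k\geq 1$,
\begin{equation*}
 \left\lfloor \frac{n+1}{2}\right\rfloor\leq r(n)\leq n+1,\qquad
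 \left\lfloor \frac{n-1}{2}\right\rfloor+k\leq r(n,k)\leq n+k.
\end{equation*}
If $n\geq 4$ and only Gorenstein terminal varieties are allowed, the corresponding numbers are at least $\lfloor n/2\rfloor$ and $\lfloor n/2\rfloor+k-1$.
\end{cor}

\begin{proof}
The upper bounds are Lemma \ref{upper_bound}. For the lower bounds take $d=\lfloor (n-1)/2\rfloor$ in the canonical case, and $d=\lfloor n/2\rfloor-1$ in the terminal case. Let $r\leq d+k-1$, and let $m$ be any integer. Choose $N\geq 2$ with $N>m+d$. Then $rN+m<(d+k)N-d$. So on the variety of Theorem \ref{global_thm}, $rK_X+mL$ does not generate $k$-jets at $x$. For $k=1$, it is therefore not very ample.
\end{proof}

\section{An example}
We spell out the case $d=2$, which is the first one where the conclusion of Demailly and Siu fails.

\begin{exmp} \label{example_d2}
Let $d=2$, and let $D\subseteq\PP^2$ be the Fermat curve $F=0$ of degree $N$. Since $F\,\CC[z_0,z_1,z_2]\subseteq A$, the map $\nu\colon\PP^2\to V$ is an isomorphism outside $D$. The image of $A$ in the homogeneous coordinate ring of $D$ is
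\begin{equation*}
 \CC[z_0]+(z_0^N+z_1^N)\,\CC[z_0,z_1].
\end{equation*}
So $\nu|_D$ is the projection $\pi\colon D\to\PP^1$ given by $(z_0:z_1)$, followed by the identification of its $N$ branch points. These become the point $x$.

In the chart $z_0=1$, the coordinate ring of $V$ is generated by
\begin{equation*}
 z_1^N,\qquad z_1^iz_2^N,\qquad z_1^iz_2^jF\qquad (0\leq i,j<N).
\end{equation*}
The largest degree among these is $3N-2$, attained by $z_1^{N-1}z_2^{N-1}F$. Together with Lemma \ref{jets_on_V}, this shows that $\OO_V(\ell)$ generates $1$-jets at $x$ if and only if $\ell\geq 3N-2$. On the other hand, $\OO_V(\ell)$ is globally generated for all $\ell\geq N$, by the sections $z_i^{\ell-N}F$ and the sections $z_i^{\ell-N}z_j^N$ with $i<j$. This agrees with Koll\'ar's effective freeness theorem, since $K_X|_V=\OO_V(N)$.

One can see on $V$ why the two identifications together need degree only about $N$ in the canonical class. The first is made along $D$, and $K_{\PP^2}+D$ has degree $N-3$. The second is made along the branch divisor $\Gamma$ of $\pi$, and $K_{\PP^1}+\Gamma$ has degree $N-2$. By the Riemann--Hurwitz formula,
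\begin{equation*}
 \pi^*(K_{\PP^1}+\Gamma)=\left(K_{\PP^2}+D+\{z_2=0\}\right)\big|_D.
\end{equation*}
So the second contribution is already contained in the first, up to a single line.

Finally, given $m\geq 0$, take $N=m+3$. Theorem \ref{global_thm} gives a Gorenstein canonical fivefold and a Gorenstein terminal sixfold, each containing $V$. On both, $2K_X+mL$ restricts to $\OO_V(3N-3)$, and so it is not very ample.
\end{exmp}

\end{document}
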